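\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\cardn}{card}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Entp}{Entp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Product entropy for toral automorphisms]{A short computation of
product entropy for noncommutative toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


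\begin{abstract}
We give a short self-contained proof of Kerr's theorem that both product
entropies of a noncommutative toral automorphism are given by the classical
eigenvalue formula. The lower bound comes from iterating one covering of a
ball, and the upper bound from applying one smoothing operator to an entire
product. We also show that perturbation by a Lipschitz unitary leaves both
entropies unchanged, which settles a problem posed by Kerr.
\end{abstract}

\maketitle

\section{Introduction}

In Rieffel's theory of quantum metric spaces the role of a metric is played
by a seminorm, and ergodic actions of compact groups supply basic examples
\cite{Rie}. Kerr \cite{Ker} used such seminorms to attach two ``product''
entropies to an automorphism $\alpha$. They measure the growth of the linear
dimension needed to approximate the products
$a_0\alpha(a_1)\cdots\alpha^{n-1}(a_{n-1})$, where the $a_j$ range over a
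finite set of Lipschitz contractions. One uses the $C^*$-norm and the other
the Hilbert space norm of an invariant state. His main result
\cite[Thm.\ 7.5]{Ker} is that, for an automorphism of a noncommutative torus
given by a matrix $T\in GL_p(\Z)$ and a translation, both entropies equal
$\log M$, where $M$ is the product of the moduli of the eigenvalues of $T$
outside the unit circle. Our purpose is to give a simpler proof of this
result in its full generality.

The lower bound in \cite{Ker} is reduced to the growth rate of the sumsets
$K+TK+\cdots+T^{n-1}K$ in $\Z^p$. This rate is then quoted from Peters
\cite{Pet}, whose duality theorem identifies it with a topological entropy.
For the upper bound each factor of a product is replaced by a Ces\`{a}ro mean
of its Fourier series. That requires a quantitative noncommutative Fej\'{e}r
theorem \cite[Lemmas 4.2 and 4.3]{Ker}, after which the Fourier supports must
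be followed through the product and the resulting iterated sumsets counted
\cite[Lemma 7.3 and Prop.\ 7.4]{Ker}. We know of no other proof in the
literature. In particular Chattopadhyay and Joardar \cite{CJ}, who have
recently studied product entropy for group $C^*$-algebras, obtain the formula
for $\Z^p$ by appealing to Kerr's argument.

Here we derive both bounds from one linear map $E$, which agrees with $T$ in
the expanding directions and is the identity in the others, so that $E^n$
multiplies volume by exactly $M^n$. For the lower bound we cover the image
under $T$ of a ball by lattice translates of that ball, iterate, and compare
volumes. For the upper bound we do not approximate the factors at all. The
whole product is almost invariant under a suitable set of translations, and
so a single average moves it, with small error, into the span of the
monomials whose exponents lie in the image under $E^n$ of a ball of
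polynomial radius. Peters' theorem, the classical entropy formula, the
Fej\'{e}r estimates, and the upper estimate for sumsets are thus all avoided.
Beyond the definitions we use only the Jordan form, Bessel's inequality, and
Fourier inversion for a smooth bump function.

Several of the ideas have precedents. The computation of sumset growth in
$\Z^p$ by means of volume in $\R^p$, with two-term sums such as $B+T^nB$
providing the lower bound, is due to Virili \cite{Vir} (see also Giordano
Bruno and Virili \cite[Sects.\ 1 and 2]{GV}). Our covering argument is a
condensed form of that method, the iteration being the usual one for digit
expansions. We pass from sumsets to dimensions as Kerr does, through
orthonormal monomials and an inequality of Voiculescu \cite[Lemma 7.8]{Voi},
whose one-line proof we include. The splitting into expanding and
nonexpanding directions is standard in entropy theory \cite{Bow}. Smoothing
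by a kernel with compactly supported Fourier transform is classical in
approximation theory, and averaging over the group action is the tool used
in \cite{Rie}. Multipliers adapted to an orbit segment also occur in upper
bounds for Voiculescu-Brown entropy (see \cite[Sect.\ 5]{Voi} and
\cite[Sects.\ 3 and 4]{BG}); those of Brown and Germain are built from
$n$-fold convolutions and are estimated by Peters' theorem. The main point
added here is that one linearly rescaled kernel handles all products of
length $n$ at once.

Section~\ref{S-defs} contains the definitions and Section~\ref{S-tori} the
proof of the theorem. Section~\ref{S-inner}, which is not needed for that
proof, treats the problem left open at the end of \cite{Ker}, namely the
computation of the entropies after composition with the inner automorphism
of an arbitrary Lipschitz unitary.

Throughout, $\T$ is the unit circle, and $|\cdot|$ and $\vol$ are the
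Euclidean norm and Lebesgue measure on $\R^p$. For a real matrix $S$ we write
$S^*$ for the transpose and $\|S\|$ for the operator norm.

\section{Noncommutative tori and product entropies}\label{S-defs}

\subsection{Noncommutative tori}
Fix an antisymmetric bicharacter $\rho:\Z^p\times\Z^p\to\T$, and let $A_\rho$
be the universal $C^*$-algebra on unitaries $u_1,\dots,u_p$ with
$u_ju_i=\rho(e_i,e_j)u_iu_j$, where $e_1,\dots,e_p$ is the standard basis.
The monomials $u^k=u_1^{k_1}\cdots u_p^{k_p}$ for $k\in\Z^p$ span a dense
subspace and satisfy $u^ku^l\in\T u^{k+l}$. We regard the canonical action of
$\R^p/\Z^p$ as a periodic action of $\R^p$, so that
\[ \gamma_s(u^k)=e^{2\pi i\,s\cdot k}u^k \qquad (s\in\R^p). \]
Averaging $\gamma_s(a)$ over a unit cube gives $\tau(a)1$, where $\tau$ is
the canonical tracial state. Write $a\mapsto\hat a$ for the natural map from
$A_\rho$ to the GNS Hilbert space $\mathcal{H}_\tau$. As $\tau(u^k)=0$ for
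$k\neq0$, the images of the monomials are orthonormal.

The metric structure is given by the seminorm
\begin{equation}\label{E-L}
L(a)=\sup_{s\in\R^p\setminus\{0\}}\frac{\|\gamma_s(a)-a\|}{2\pi|s|}
\in[0,\infty].
\end{equation}
By periodicity this is the seminorm of \cite[Sect.\ 4.2]{Ker}, which is
defined using the distance from $s$ to $\Z^p$. It vanishes on scalars, is
adjoint-invariant, and obeys the Leibniz rule
$L(ab)\leq L(a)\|b\|+\|a\|L(b)$. We call $a$ {\em Lipschitz} when
$L(a)<\infty$. Monomials are Lipschitz, since $L(u^k)\leq|k|$. A
$^*$-automorphism $\alpha$ is {\em bi-Lipschitz} if $L\circ\alpha$ and
$L\circ\alpha^{-1}$ are bounded by a multiple of $L$, and these automorphisms
form a group $\Aut_L(A_\rho)$.

\subsection{Product entropies}

\begin{notation}
For a finite set $Z\subset A_\rho$ and $\delta>0$, let $D(Z,\delta)$ be the
least dimension of a linear subspace of $A_\rho$ at distance less than
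$\delta$ from every element of $Z$. Let $D_\tau(Z,\delta)$ be the
corresponding number for the subset $\{\hat a:a\in Z\}$ of
$\mathcal{H}_\tau$. Given an automorphism $\alpha$, a set
$\Omega\subset A_\rho$, and $n\geq1$, put
\[ \Omega^\alpha_n=\{a_0\alpha(a_1)\cdots\alpha^{n-1}(a_{n-1}):
a_0,\dots,a_{n-1}\in\Omega\}. \]
\end{notation}

\begin{definition}[{\cite[Sect.\ 5]{Ker}}]
The {\bf product entropy} of $\alpha\in\Aut_L(A_\rho)$ is
\[ \Entp_L(\alpha)=\sup_\Omega\,\sup_{\delta>0}\,\limsup_{n\to\infty}
\frac1n\log D(\Omega^\alpha_n,\delta), \]
where $\Omega$ runs through the nonempty finite sets of Lipschitz elements of
norm at most one. When $\tau\circ\alpha=\tau$, the same formula with $D_\tau$
in place of $D$ defines $\Entp_{L,\tau}(\alpha)$.
\end{definition}

The map $a\mapsto\hat a$ is a linear contraction. Hence $D_\tau\leq D$, and so
\begin{equation}\label{E-compare}
\Entp_{L,\tau}(\alpha)\leq\Entp_L(\alpha).
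\end{equation}

\section{Noncommutative toral automorphisms}\label{S-tori}

Let $T\in GL_p(\Z)$ be any matrix for which $u_j\mapsto u^{Te_j}$ extends to
an automorphism $\alpha_T$ of $A_\rho$. Fix $t\in\R^p$ and set
$\alpha=\alpha_T\circ\gamma_t$. Then $\alpha(u^k)\in\T u^{Tk}$ for all $k$.
Evaluating on monomials, we find that $\tau\circ\alpha=\tau$ and
\begin{equation}\label{E-cov}
\gamma_s\circ\alpha^j=\alpha^j\circ\gamma_{(T^j)^*s}
\qquad(s\in\R^p,\ j\in\Z).
\end{equation}
In particular $L\circ\alpha^{\pm1}\leq\|T^{\pm1}\|L$, so that
$\alpha\in\Aut_L(A_\rho)$.

\begin{notation}
Let $\lambda_1,\dots,\lambda_p$ be the roots of the characteristic polynomial
of $T$, with multiplicity. Write $\R^p=V\oplus W$, where $V$ and $W$ are the
real spectral subspaces of $T$ for the eigenvalues with $|\lambda_i|>1$ and
$|\lambda_i|\leq1$, respectively. Set
\[ E=T|_V\oplus\mathrm{id}_W,\qquad
M=|\det E|=\prod_{|\lambda_i|>1}|\lambda_i|. \]
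Let $B\subset\R^p$ be the closed ball of radius $\sqrt p$ about $0$. It
contains $[0,1)^p$, and so $\Z^p+B=\R^p$.
\end{notation}

\begin{proposition}\label{P-lower}
$\Entp_{L,\tau}(\alpha)\geq\log M$.
\end{proposition}

\begin{proof}
Since $TB$ is bounded, there is a finite set $K\subset\Z^p$ with
$TB\subset K+B$. Put $K_n=K+TK+\cdots+T^{n-1}K$. Then $T^nB\subset K_n+B$ by
induction, because $T(K_n+B)\subset TK_n+K+B=K_{n+1}+B$. The set
$B'=(B\cap V)+(B\cap W)$ has positive volume, and
\[ E^nB'\subset T^nB+B\subset K_n+2B. \]
Comparing volumes gives
\begin{equation}\label{E-count}
M^n\vol(B')\leq\cardn(K_n)\vol(2B).
\end{equation}

Take $\Omega=\{u^k:k\in K\}$. For each $k\in K_n$ the set $\Omega^\alpha_n$
contains an element $x_k\in\T u^k$, and the vectors $\hat x_k$ are
orthonormal. If $q$ is the orthogonal projection onto a finite-dimensional
subspace $X\subset\mathcal{H}_\tau$ at distance less than $\frac12$ from each
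of them, then Bessel's inequality gives
\[ \dim X=\Tr q\geq\sum_{k\in K_n}\|q\hat x_k\|^2\geq\tfrac34\cardn(K_n). \]
By \eqref{E-count}, $D_\tau(\Omega^\alpha_n,\frac12)$ is therefore at least
$M^n$ times a positive constant independent of $n$.
\end{proof}

For the upper bound we use the following comparison of $T$ with $E$.

\begin{lemma}\label{L-poly}
There is a $C>0$ such that $\|E^{-n}T^j\|\leq Cn^{p-1}$ whenever $0\leq j<n$.
\end{lemma}

\begin{proof}
We have $E^{-n}T^j=(T^{-1}|_V)^{n-j}\oplus(T|_W)^j$, with both exponents
between $0$ and $n$. The eigenvalues of $T^{-1}|_V$ and $T|_W$ have modulus
at most one, so by the Jordan form the $m$th powers of these maps have norm
$O((m+1)^{p-1})$.
\end{proof}

\begin{proposition}\label{P-upper}
$\Entp_L(\alpha)\leq\log M$.
\end{proposition}

\begin{proof}
Fix a smooth function $f$ on $\R^p$ with support in $B$ and $f(0)=1$. By
Fourier inversion, $f(y)=\int\varphi(s)e^{2\pi i\,s\cdot y}\,ds$ for a
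Schwartz function $\varphi$, and $\int\varphi=1$. Let $\Omega$ be a nonempty
finite set of Lipschitz contractions and let $\delta>0$. Put
$\Lambda=2\pi\max_{a\in\Omega}L(a)$, and choose $0<\varepsilon\leq1$ with
$\varepsilon\Lambda\int|s||\varphi(s)|\,ds<\delta$.

Given $n\geq1$, set $S=\varepsilon C^{-1}n^{-p}E^{-n}$. By
Lemma~\ref{L-poly},
\begin{equation}\label{E-small}
\|ST^j\|\leq\varepsilon/n\qquad(0\leq j<n).
\end{equation}
Define a bounded linear map $\Phi:A_\rho\to A_\rho$ by
\[ \Phi(x)=\int_{\R^p}\varphi(s)\gamma_{S^*s}(x)\,ds. \]
Let $x=a_0\alpha(a_1)\cdots\alpha^{n-1}(a_{n-1})$ with $a_j\in\Omega$.
Changing one factor at a time, and using \eqref{E-cov}, \eqref{E-L}, and
\eqref{E-small}, we get
\[ \|\gamma_{S^*s}(x)-x\|
\leq\sum_{j=0}^{n-1}\|\gamma_{(ST^j)^*s}(a_j)-a_j\|
\leq\varepsilon\Lambda|s|. \]
Integration against $|\varphi|$ yields $\|\Phi(x)-x\|<\delta$. Thus
$D(\Omega^\alpha_n,\delta)$ is at most the rank of $\Phi$.

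Now $\Phi(u^k)=f(Sk)u^k$, which is zero unless $k$ lies in the finite set
$F=\Z^p\cap S^{-1}B$. By continuity the range of $\Phi$ is contained in
$\spa\{u^k:k\in F\}$. The case $j=0$ of \eqref{E-small} shows that
$B\subset S^{-1}B$, so the disjoint cubes $k+[0,1)^p$ for $k\in F$ all lie in
$2S^{-1}B$. Hence
\[ D(\Omega^\alpha_n,\delta)\leq\cardn(F)\leq\vol(2S^{-1}B)
=(2C/\varepsilon)^p\vol(B)\,n^{p^2}M^n. \]
As $C$ and $\varepsilon$ do not depend on $n$, the right side has exponential
growth rate $\log M$.
\end{proof}

\begin{theorem}[{Kerr \cite[Thm.\ 7.5]{Ker}}]\label{T-main}
For every $T\in GL_p(\Z)$ which defines an automorphism $\alpha_T$ of
$A_\rho$ and every $t\in\R^p$,
\[ \Entp_L(\alpha_T\circ\gamma_t)=\Entp_{L,\tau}(\alpha_T\circ\gamma_t)
=\sum_{|\lambda_i|\geq1}\log|\lambda_i|. \]
Taking $t=0$ gives the same value for $\alpha_T$.
\end{theorem}

\begin{proof}
The sum equals $\log M$, and Proposition~\ref{P-lower}, inequality
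\eqref{E-compare}, and Proposition~\ref{P-upper} give
$\log M\leq\Entp_{L,\tau}(\alpha)\leq\Entp_L(\alpha)\leq\log M$.
\end{proof}

\section{Inner perturbations}\label{S-inner}

For a Lipschitz unitary $v$, Kerr showed that the entropies of
$\Ad v\circ\alpha_T\circ\gamma_t$ are at most $\log M$
\cite[Prop.\ 7.4]{Ker}. He left their values open when $M>1$ and $v$ is not a
scalar multiple of a monomial. We determine them by absorbing $v$ into the
set $\Omega$. The next proposition has a group-theoretic antecedent in the
result of Giordano Bruno and Spiga \cite{GS} that an inner automorphism has
the same algebraic entropy as the identity.

\begin{proposition}\label{P-inner}
Let $\alpha$ be any element of $\Aut_L(A_\rho)$, let $v$ be a Lipschitz
unitary, and put $\beta=\Ad v\circ\alpha$. Then $\beta\in\Aut_L(A_\rho)$ and
$\Entp_L(\beta)=\Entp_L(\alpha)$. If $\alpha$ preserves $\tau$ then so does
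$\beta$, and $\Entp_{L,\tau}(\beta)=\Entp_{L,\tau}(\alpha)$.
\end{proposition}

\begin{proof}
Let $a$ be Lipschitz and put $a'=a-\tau(a)1$. Averaging $a-\gamma_s(a)$ over
$[-\frac12,\frac12]^p$ gives $\|a'\|\leq\pi\sqrt p\,L(a)$. By the Leibniz rule,
\[ L(vav^*)=L(va'v^*)\leq\big(1+2\pi\sqrt p\,L(v)\big)L(a). \]
The same holds with $v^*$ in place of $v$, so $\beta\in\Aut_L(A_\rho)$. Also
$\tau\circ\beta=\tau\circ\alpha$, because $\tau$ is a trace.

Define unitaries by $w_0=1$ and $w_{j+1}=w_j\alpha^j(v)$. Then
$\beta^j=\Ad w_j\circ\alpha^j$, and hence
$\beta^j(a)=w_j\alpha^j(av)w_{j+1}^*$ for all $a\in A_\rho$. In a product over
$j=0,\dots,n-1$ the intermediate unitaries cancel, which shows that
\[ \Omega^\beta_n=(\Omega v)^\alpha_n\,w_n^* \]
for every $\Omega\subset A_\rho$. Right multiplication by $w_n^*$ is a linear
isometry of $A_\rho$ onto itself, and it induces a unitary on
$\mathcal{H}_\tau$ since $\tau$ is a trace. For finite $\Omega$ and
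$\delta>0$ we thus have
\[ D(\Omega^\beta_n,\delta)=D((\Omega v)^\alpha_n,\delta),\qquad
D_\tau(\Omega^\beta_n,\delta)=D_\tau((\Omega v)^\alpha_n,\delta). \]
By the Leibniz rule, $\Omega\mapsto\Omega v$ permutes the nonempty finite
sets of Lipschitz contractions, with inverse $\Omega\mapsto\Omega v^*$. The
suprema defining the entropies of $\alpha$ and $\beta$ therefore agree.
\end{proof}

Together with Theorem~\ref{T-main} this gives the answer to Kerr's problem.

\begin{corollary}
With $T$ and $t$ as in Theorem~\ref{T-main}, every unitary $v\in A_\rho$ with
$L(v)<\infty$ satisfies
\[ \Entp_L(\Ad v\circ\alpha_T\circ\gamma_t)
=\Entp_{L,\tau}(\Ad v\circ\alpha_T\circ\gamma_t)
=\sum_{|\lambda_i|\geq1}\log|\lambda_i|. \]
\end{corollary}

\end{document}
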